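\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\CB}{\mathcal B}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bk}{\mathbf k}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\pd}{\partial}
\newcommand{\Ho}{\mathring H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

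\begin{document}
\title{\bf Matsumura--Nishida theory in exterior domains\\ in the scaling critical framework}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global well-posedness of the barotropic compressible Navier--Stokes equations in an exterior $C^2$ domain with the non-slip condition, for small data of critical regularity and critical decay. In dimensions $N=2,3$ the data lie in $B^{N/q}_{q,1}\times B^{N/q-1}_{q,1}$, with any $N<q<2N$, and satisfy a low frequency condition. For $q\le4$ this condition allows decay as slow as $|x|^{-1}$. In every dimension $N\ge2$ we cover the data of Danchin's theorem on the Cauchy problem. This removes the surplus regularity, the compatibility condition and the $L_r$ assumption from Shibata's theorem.

We also show that the global $L_1$ in time Lipschitz estimate known for the Cauchy problem is false in every exterior domain. We therefore restart the Lagrange coordinates at fixed time steps, and prove that each step contracts the critical norm up to a weaker norm.
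\end{abstract}
{\small Key words and phrases. Compressible Navier--Stokes equations, exterior domain, global well-posedness, critical Besov space, maximal $L_1$ regularity}

\section{Introduction}

The global theory of viscous compressible flow around an obstacle begins with Matsumura and Nishida \cite{MN}, who treated small data in $H^3$. Enomoto and Shibata \cite{ES2} lowered this to $H^2$. Shibata \cite{S} lowered the regularity further, at the price of fast decay at infinity. Our aim is to bring both the regularity and the decay of the data down to the level dictated by scaling.

Let $\Omega\subset\R^N$, $N\geq 2$, be a connected exterior domain whose boundary $\Gamma$ is a nonempty compact $C^2$ hypersurface. The density $\rho$ and the velocity $v$ satisfy
\begin{equation}\label{ns}\begin{aligned}
\pd_t\rho+\dv(\rho v)&=0&&\text{in }\Omega\times(0,T),\\
\pd_t(\rho v)+\DV(\rho v\otimes v)-Lv+\nabla\fp(\rho)&=0&&\text{in }\Omega\times(0,T),\\
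v|_\Gamma=0,\qquad(\rho,v)|_{t=0}&=(\rho_*+\theta_0,v_0).
\end{aligned}\end{equation}
Here $L=\mu\Delta+(\mu+\nu)\nabla\dv$ with $\mu>0$ and $\mu+\nu>0$, and $\fp$ is smooth with $\fp'>0$. By a change of units we take $\rho_*=\fp'(\rho_*)=1$. We write $\rho=1+\theta$, $\rho_0=1+\theta_0$, $U=(\theta,v)$ and $U_0=(\theta_0,v_0)$.

\begin{thm}[\cite{S}]\label{thm:S}
Let $N=3$, $0<\sigma<1/6$, $p\in\{2,1+\sigma\}$ and $r=2(2+\sigma)/(4+\sigma)$. Suppose that $v_0|_\Gamma=0$, and that $U_0$ is small in $H^1_r\times L_r$ and in $H^1_q\times B^{2(1-1/p)}_{q,p}$ for $q=2,2+\sigma,6$. Then \eqref{ns} has a unique global solution in the $L_p$ in time and $L_2\cap L_6$ in space maximal regularity class.
\end{thm}

Much less is needed in the whole space. Put $\dot B^s=\dot B^s_{2,1}(\R^N)$ and
\[\CD=(\dot B^{N/2-1}\cap\dot B^{N/2})\times(\dot B^{N/2-1})^N.\]

\begin{thm}[\cite{D1}]\label{thm:D}
If $\|U_0\|_\CD$ is small, then the Cauchy problem in $\R^N$, $N\ge2$, has a global solution with
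\[\|U\|_{L_\infty(\R_+,\CD)}+\|\theta\|_{L_2(\R_+,\dot B^{N/2})}+\|v\|_{L_1(\R_+,\dot B^{N/2+1})}\le C\|U_0\|_\CD.\]
\end{thm}

To state our results, write $B^s_q=B^s_{q,1}(\Omega)$ and
\[\X_q=B^{N/q}_q\times(B^{N/q-1}_q)^N\qquad(q>N).\]
A \emph{solution} on $[0,T]$ is a pair $U\in C([0,T],\X_q)$ with $v\in L_1((0,T),B^{N/q+1}_q)$ and $\inf\rho>0$ that satisfies \eqref{ns}, the equations being understood in the sense of distributions.

Fix a ball $B_R\supset\Omega^c$ centred at $0$, and $\chi\in C^\infty(\R^N)$ with $\chi=0$ on $B_R$ and $\operatorname{supp}(1-\chi)\subset B_{2R}$. On $\R^N$ let $\dot\Delta_j$ be the Littlewood--Paley blocks, $\mathbb Q=\nabla\Delta^{-1}\dv$ and $\mathbb P=1-\mathbb Q$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $N\in\{2,3\}$ and $N<q<2N$. Set
\[p=\max(q,4),\qquad r=\frac p2,\qquad d=1-\frac4p,\qquad \beta_\ell=\frac12\Big(1+d-\frac N\ell\Big),\]
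\[\|(f,g)\|_{\rm low}=\sup_{j\le0}\Big\{2^{j(\frac Nr-1-2d)}\|\dot\Delta_j(f,\mathbb Qg)\|_{L_r(\R^N)}+2^{j(\frac Nq-1-d)}\|\dot\Delta_j\mathbb Pg\|_{L_q(\R^N)}\Big\}.\]
There are $\epsilon,C>0$ such that, if
\[\CI:=\|U_0\|_{\X_q}+\|\chi(\theta_0,\rho_0v_0)\|_{\rm low}\le\epsilon,\]
then \eqref{ns} has a unique global solution, and for all $t\ge0$
\begin{equation}\label{main}
\|U(t)\|_{\X_q}+\int_t^{t+1}\|v\|_{B^{N/q+1}_q}\,d\tau\le C\CI(1+t)^{-\beta_q}.
\end{equation}
\end{thm}

In arbitrary dimension we prove the following.

\begin{thm}\label{thm:N}
Let $N\ge2$ and $N<q<2N$. There are $\epsilon,C>0$ such that, if for some $\bar U_0\in\CD$
\[\CJ:=\|U_0\|_{\X_q}+\|U_0-\bar U_0\|_{L_2(\Omega)}+\|\bar U_0\|_\CD\le\epsilon,\]
then \eqref{ns} has a unique global solution, and the left side of \eqref{main} is at most $C\CJ$ for all $t\ge0$.
\end{thm}

Since $\|\bar U_0|_\Omega\|_{\X_q}\le C\|\bar U_0\|_\CD$, this applies to the restrictions to $\Omega$ of all small data in $\CD$. The choice $\bar U_0=0$ covers data that are small in $\X_q\cap L_2$. The estimate of Theorem \ref{thm:D}, however, does not survive the presence of an obstacle.

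\begin{prop}\label{prop:no}
Let $N\ge2$. There are no constants $\epsilon,C>0$ such that
$\int_0^\infty\|\nabla v\|_{L_\infty}\,dt\le C\|U_0\|_\CD$
for all $U_0\in C_0^\infty(\Omega)^{1+N}$ with $\|U_0\|_\CD\le\epsilon$.
\end{prop}

\begin{remark}
(1) Let $q\le4$ in Theorem \ref{thm:main}, so that $r=2$ and $d=0$. The low frequencies of the acoustic part are measured in $\dot B^{N/2-1}_{2,\infty}$, and those of the solenoidal part in $\dot B^{N/q-1}_{q,\infty}$. One may then replace $\rho_0v_0$ by $v_0$. Indeed, only comparable frequencies contribute to the low frequencies of $\chi\theta_0v_0$, and their products are summable in $L_{q/2}$ because $2N/q>1$. Bernstein's inequality then gives an $L_2$ bound.

(2) For $N=3$ and $q=4$, small data satisfy $\CI\le C(\|\theta_0\|_{H^1_2\cap H^1_6}+\|v_0\|_{L_2\cap L_6})$. So the data of \cite{MN,ES2,S} are included.

(3) Theorem \ref{thm:main} admits small smooth data that are homogeneous of degree $-1$ for large $|x|$. These have infinite energy. It also admits $\theta_0=0$, $v_0=\lambda^a\sin(\lambda x_1)\varphi(x)$ with $\varphi\in C_0^\infty(\Omega)^N$, any $a<1/2$ and $\lambda$ large.

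(4) The Cauchy problem is ill-posed in the critical spaces with $q\ge2N$ \cite{CMZ2,IO}. We do not prove the analogue in $\Omega$. For $N\ge4$ our result is less complete than for $N\le3$, since Theorem \ref{thm:N} also requires the high frequencies to be small in $L_2$.
\end{remark}

We turn to related work. In $\R^N$, Theorem \ref{thm:D} was extended to $L_q$ based high frequencies, with $q$ at most $4$, in \cite{CD,CMZ1,H}. For $N=2,3$, Theorem \ref{thm:main} covers the restrictions to $\Omega$ of those data. Still in the whole space, Danchin and He \cite{DH} took the solenoidal part in $L_q$ based spaces, and Deguchi \cite{De} used $\dot B^{1/2}_{2,\infty}$. Guo, Song and Yang \cite{GSY} reached $q<6$ in $\R^3$, with the low frequencies of density and momentum in $\dot B^{7/r-3}_{r,1}$ for a range of $r$. Our condition for $q>4$ is a weakened form of theirs with $r=q/2$.

Under the non-slip condition, Danchin and Tolksdorf \cite{DT} proved global well-posedness at critical regularity in bounded domains. Kuo and Shibata \cite{KS} proved local well-posedness in exterior $C^3$ domains. The global problem in exterior domains is left open in \cite{S} and \cite{KS}, and we know of no later solution. It is also observed in \cite[Sect.~7]{S} that the method of that paper fails for $N=2$.

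Section 2 passes to Lagrange coordinates and states a theorem on a single time step. Sections 3 and 4 prove its linear and nonlinear parts. Section 5 gives decay estimates for the linearized equations, and Section 6 proves Theorem \ref{thm:main}. Section 7 proves Theorem \ref{thm:N} and Proposition \ref{prop:no}.

The central step is the inequality \eqref{step2}: over a suitable fixed time, the critical norm is reduced by a factor $4$, up to an error measured in a Lebesgue norm. The density gains no regularity, but its rough part is damped at the rates $1/(2\mu+\nu)$ and $1/(3\mu+\nu)$, the second being due to the boundary. It then suffices to bound a very weak norm of the solution. We do this in Euler coordinates, where a loss of derivatives no longer matters.

Our notation is as follows. Spaces on $\Omega$ are defined by restriction from $\R^N$. The space $\Ho^n_\ell$ is the closure of $C_0^\infty(\Omega)$ in the Sobolev space $H^n_\ell$. We put $H^{-n}_\ell=(\Ho^n_{\ell'})^*$ and $D_\ell=H^2_\ell\cap\Ho^1_\ell$. We write $\|\cdot\|_\ell$ for the $L_\ell$ norm, $\la f,g\ra$ for the duality pairing, and $L_a(Y)$ for $L_a((0,T),Y)$. Finally, $\la t\ra=1+t$, $\Omega_{2R}=\Omega\cap B_{2R}$ and $S=\sum_{j\le0}\dot\Delta_j$.

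\section{Equations in Lagrange coordinates and a theorem on one time step}

For a field $u$ vanishing on $\Gamma$, with $(\nabla u)_{ij}=\pd_ju_i$, put
\[X_t(y)=y+\int_0^tu(y,\tau)\,d\tau,\qquad \bk=\int_0^t\nabla u\,d\tau,\qquad J=\det(I+\bk).\]
Suppose that $u\in L_1(B^{N/q+1}_q)$ and $\|\bk\|_\infty\le1/2$. Extended by the identity, $X_t$ is a bi-Lipschitz map of $\R^N$ onto itself that fixes $\Omega^c$. Hence it is a $C^1$ diffeomorphism of $\Omega$.

Let $\eta=\theta\circ X_t$, $u=v\circ X_t$ and $Z=\nabla u\,(I+\bk)^{-1}$. In the conservative form used in \cite{D2}, equations \eqref{ns} become
\begin{equation}\label{lag0}\begin{aligned}
&\pd_t\eta+(1+\eta)\operatorname{tr}Z=0,\\
&\rho_0\pd_tu=\DV\Big\{J\Big(\mu(Z+Z^\top)+\big(\nu\operatorname{tr}Z-\fp(1+\eta)+\fp(1)\big)I\Big)(I+\bk)^{-\top}\Big\}.
\end{aligned}\end{equation}
The first equation says that $J(1+\eta)=\rho_0$. Thus $W=(\eta,u)$ solves
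\begin{equation}\label{lin}
\pd_t\eta+\dv u=f,\qquad\pd_tu-Lu+\nabla\eta=g,\qquad u|_\Gamma=0,\qquad W(0)=U_0,
\end{equation}
with $(f,g)=(F,G)(W)$, where
\[F=V_0(\bk,\eta)\nabla u,\qquad G=-\eta(0)\pd_tu+\DV\big(V_1(\bk)\nabla u+V_2(\bk,\eta)\eta\big).\]
The functions $V_i$ are smooth near the origin and vanish there.

\begin{thm}\label{thm:step}
Let $N\ge2$, $N<q<2N$, $p\ge q$, $1/p+1/q>1/N$, and let $\ell\in\{q,p\}$.

{\rm(1)} For each $T>0$ there are $\epsilon_0,C>0$ such that, if $\|U_0\|_{\X_q}<\epsilon_0$, then \eqref{ns} has a unique solution on $[0,T]$. It satisfies $|\theta|\le1/2$ and
\begin{equation}\label{step1}
\|U\|_{L_\infty(\X_\ell)}+\|v\|_{L_1(B^{N/\ell+1}_\ell)}+\|U\|_{L_2(B^{N/\ell}_\ell)}\le C\|U_0\|_{\X_\ell}.
\end{equation}

{\rm(2)} One can choose $T\ge1$ and $\epsilon_0$ so that, in addition,
\begin{equation}\label{step2}
\|U(T)\|_{\X_\ell}\le\tfrac14\|U_0\|_{\X_\ell}+C\int_0^T\|U(t)\|_\ell\,dt.
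\end{equation}
\end{thm}

The pair $(q,p)$ of Theorem \ref{thm:main} satisfies these hypotheses, and so does $p=q$.

\section{Maximal $L_1$ regularity and damping of the density}

We use the classical theory of the Dirichlet problem for $L$; see \cite{ES1} for the resolvent estimate. Let $1<\ell<\infty$ and let $\kappa$ be large. Then $A=\kappa-L$ is an isomorphism $D_\ell\to L_\ell$ and $\Ho^1_\ell\to H^{-1}_\ell$, and so is $\kappa-\Delta$. The operator $-A$ generates an exponentially stable analytic semigroup on $L_\ell$, and $[L_\ell,D_\ell]_{1/2}=\Ho^1_\ell$. These operators are consistent for the finitely many $\ell$ that we use.

For $0<s<1$, reiteration gives
\[(L_\ell,D_\ell)_{(1+s)/2,1}=(\Ho^1_\ell,D_\ell)_{s,1}=B^{s+1}_\ell\cap\Ho^1_\ell,\]
and $A$ maps this space isomorphically onto $(H^{-1}_\ell,L_\ell)_{s,1}=B^{s-1}_\ell$. By the theorem of Da Prato and Grisvard \cite{DG} (see \cite[Sect.~2]{DT}), $A$ has maximal $L_1$ regularity on $\R_+$ in each space $(L_\ell,D_\ell)_{\vartheta,1}$, with initial values in that space. Apply this to $A^{-1}w$. The problem $\pd_tw+Aw=h$, $w|_\Gamma=0$, $w(0)=w_0$ is then uniquely solvable, and
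\begin{equation}\label{mr}
\|w\|_{L_\infty(B^{s-1}_\ell)}+\|\pd_tw\|_{L_1(B^{s-1}_\ell)}+\|w\|_{L_1(B^{s+1}_\ell)}\le C\big(\|w_0\|_{B^{s-1}_\ell}+\|h\|_{L_1(B^{s-1}_\ell)}\big)
\end{equation}
with $C$ independent of $T$.

Put $\alpha_1=2\mu+\nu$ and $\alpha_2=3\mu+\nu$. Increasing $\kappa$ by $1/\alpha_2$, we may also apply \eqref{mr} to $e^{t/\alpha_2}w$ and $e^{t/\alpha_2}h$. The operator
\[K=-\dv A^{-1}\nabla\]
is bounded on $L_\ell$ and $H^1_\ell$, hence on $B^s_\ell$. The next lemma is a version of the classical fact that the essential Cosserat spectrum consists of two points. Its proof adapts an argument of Crouzeix \cite{Cr}.

\begin{lem}\label{lem:K}
The operator $M=(1-\alpha_2K)(1-\alpha_1K)$ is bounded from $L_\ell$ to $H^1_\ell$. Consequently, for $Y=H^1_\ell$ or $B^s_\ell$ and $0\le t\le T$,
\begin{equation}\label{eK}
\|e^{-tK}a\|_Y\le Ce^{-t/\alpha_2}\|a\|_Y+C_T\|a\|_\ell,
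\end{equation}
where $C$ is independent of $T$.
\end{lem}

\begin{proof}
By density we may take $a\in H^1_\ell$. The divergence of $A(A^{-1}\nabla a)=\nabla a$ gives
\[\Delta(1-\alpha_1K)a=-\kappa Ka.\]
Put $b=(1-\alpha_1K)a$, $z=A^{-1}\nabla b\in D_\ell$ and $Q=b+(\mu+\nu)\dv z$. Then
\[\mu\Delta z=\kappa z-\nabla Q,\qquad Ma=Q+2\mu\dv z.\]
The first identity of the proof, applied to $a$ and to $b$, bounds $\Delta b$ and $\Delta Kb$ in $L_\ell$. Since $\dv z=-Kb$, we obtain
\begin{equation}\label{K1}
\|z\|_{H^1_\ell}+\|(Q,\Delta Q,Ma,\Delta Ma)\|_\ell\le C\|a\|_\ell.
\end{equation}

Let $\delta_\Gamma$ be the distance to $\Gamma$ and $n$ the unit normal. Whitney's extension \cite[Ch.~VI]{St} provides a compactly supported $\phi\in C^{1,1}(\R^N)$, smooth off $\Gamma$, such that $\phi=0$ and $\nabla\phi=n$ on $\Gamma$, and $|\nabla^3\phi|\le C/\delta_\Gamma$. Consider $\psi=2\mu\nabla\phi\cdot z+\phi Q\in\Ho^1_\ell$. In its Laplacian the terms containing $\nabla Q$ cancel:
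\[\Delta\psi=2\kappa\nabla\phi\cdot z+4\mu\nabla^2\phi:\nabla z+2\mu\nabla\Delta\phi\cdot z+Q\Delta\phi+\phi\Delta Q.\]
By \eqref{K1}, Hardy's inequality for $z$ and elliptic regularity, $\|\psi\|_{H^2_\ell}\le C\|a\|_\ell$. Next,
\[\nabla\phi\cdot\nabla\psi-Ma=2\mu\big(\nabla\phi\cdot(\nabla z)\nabla\phi-\dv z\big)+(|\nabla\phi|^2-1)Q+\nabla\phi\cdot\big(2\mu(\nabla^2\phi)z+\phi\nabla Q\big).\]
The first term is in $\Ho^1_\ell$, because $z|_\Gamma=0$ implies $n\cdot(\nabla z)n=\dv z$ on $\Gamma$. So every term on the right, divided by $\delta_\Gamma$, is in $L_\ell$ near $\Gamma$. The left side belongs to $H^1_\ell$, and therefore to $\Ho^1_\ell$. Its image under $\kappa-\Delta$ has $H^{-1}_\ell$ norm at most $C\|a\|_\ell$. It follows that $\|Ma\|_{H^1_\ell}\le C\|a\|_\ell$.

Finally write $e^{-tx}=P_t(x)+h_t(x)(1-\alpha_2x)(1-\alpha_1x)$, where $P_t$ is the affine interpolant at $1/\alpha_1$ and $1/\alpha_2$, and $h_t$ is entire. The coefficients of $P_t$ are $O(e^{-t/\alpha_2})$, and $h_t(K)$ is bounded on $H^1_\ell$ uniformly for $t\le T$. This gives \eqref{eK}.
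\end{proof}

Let $\E_\ell(T)$ be the space of $W=(\eta,u)$ with $u|_\Gamma=0$ and finite norm
\[\|W\|_{\E_\ell}=\|W\|_{L_\infty(\X_\ell)}+\|\pd_tW\|_{L_1(\X_\ell)}+\|u\|_{L_1(B^{N/\ell+1}_\ell)}.\]

\begin{thm}\label{thm:lin}
Let $N<\ell<\infty$, $U_0\in\X_\ell$ and $(f,g)\in L_1(\X_\ell)$. Problem \eqref{lin} has a unique solution in $\E_\ell(T)$, and
\begin{equation}\label{lin1}
\|W\|_{\E_\ell}\le C_T\big(\|U_0\|_{\X_\ell}+\|(f,g)\|_{L_1(\X_\ell)}\big)
\end{equation}
with $C_T$ nondecreasing in $T$. Moreover, for $T\ge1$ and with $C_0$ independent of $T$,
\begin{equation}\label{lin2}
\|W(T)\|_{\X_\ell}\le C_0e^{-T/\alpha_2}\|U_0\|_{\X_\ell}+C_T\big(\|W\|_{L_1(L_\ell)}+\|(f,g)\|_{L_1(\X_\ell)}\big).
\end{equation}
\end{thm}

\begin{proof}
Let $s=N/\ell$. Given $\eta\in C([0,\tau],B^s_\ell)$ with $\tau\le1$, solve the second equation by \eqref{mr}, and integrate the first to obtain a new $\eta$. This map has Lipschitz constant $C\tau$. Repeating the resulting fixed point argument finitely often proves the first assertion. (For $C^3$ domains it is contained in \cite{KS}.)

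For \eqref{lin2} we use $w=u+A^{-1}\nabla\eta$, a Dirichlet version of the effective velocity of \cite{H}. It vanishes on $\Gamma$, the $\X_\ell$ norms of $(\eta,w)$ and $(\eta,u)$ are equivalent, and
\begin{equation}\label{eff}
\pd_t\eta+K\eta=f-\dv w,\qquad\pd_tw+Aw=\kappa u+g+A^{-1}\nabla(f-\dv u).
\end{equation}
Put $m=\|\eta\|_{L_1(L_\ell)}+\|u\|_{L_1(H^1_\ell)}+\|(f,g)\|_{L_1(\X_\ell)}$. The weighted form of \eqref{mr} yields
\[\|w(T)\|_{B^{s-1}_\ell}+\int_0^Te^{-(T-t)/\alpha_2}\|w\|_{B^{s+1}_\ell}\,dt\le Ce^{-T/\alpha_2}\|U_0\|_{\X_\ell}+C_Tm.\]
Averaging $\eta(0)=\eta(t)-\int_0^t(f-\dv u)$ over $t$ gives $\|\eta(0)\|_\ell\le Cm$. Also $\|\dv w\|_{L_1(L_\ell)}\le Cm$. Duhamel's formula for the first equation of \eqref{eff}, together with \eqref{eK}, now gives
\[\|\eta(T)\|_{B^s_\ell}\le Ce^{-T/\alpha_2}\|U_0\|_{\X_\ell}+C_Tm.\]
To finish, insert $\|u\|_{H^1_\ell}\le\delta\|u\|_{B^{s+1}_\ell}+C_\delta\|u\|_\ell$ into $m$, use \eqref{lin1}, and take $\delta$ small depending on $T$.
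\end{proof}

\section{Estimates of nonlinear terms}

We prove Theorem \ref{thm:step}. The following facts on $\R^N$ \cite{AP,BCD} pass to $\Omega$ by extension. We have $B^{N/q}_q\subset L_\infty$ and $B^{N/q+i}_q\subset B^{N/\ell+i}_\ell$. A smooth function vanishing at $0$ acts as a Lipschitz map on small balls of $B^{N/q}_q$. Since $1/q+1/\ell>1/N$,
\begin{equation}\label{prod}
\|fg\|_{B^{N/\ell+i}_\ell}\le C\|f\|_{B^{N/q}_q}\|g\|_{B^{N/\ell+i}_\ell}\qquad(i=-1,0).
\end{equation}
Now $\|(\bk,\eta)\|_{L_\infty(B^{N/q}_q)}\le C\|W\|_{\E_q}$. Hence, for $W,W'$ small in $\E_q(T)$,
\begin{equation}\label{non}\begin{aligned}
\|(F,G)(W)\|_{L_1(\X_\ell)}&\le C(1+T)\|W\|_{\E_q}\|W\|_{\E_\ell},\\
\|(F,G)(W)-(F,G)(W')\|_{L_1(\X_q)}&\le C(1+T)(\|W\|_{\E_q}+\|W'\|_{\E_q})\|W-W'\|_{\E_q}.
\end{aligned}\end{equation}
By \eqref{lin1} and the contraction principle, \eqref{lag0} has a small solution $W\in\E_q(T)$ when $\epsilon_0$ is small. It depends Lipschitz continuously on $U_0$. Since $\E_q\subset\E_\ell$, the first line of \eqref{non} can be absorbed in \eqref{lin1}, so that
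\begin{equation}\label{Wl}
\|W\|_{\E_\ell}\le C_T\|U_0\|_{\X_\ell}.
\end{equation}

We return to Euler coordinates. There are $\delta_0$ and $C_1$, \emph{independent of $T$}, such that
\begin{equation}\label{comp}
\|f\circ X_t^{\pm1}\|_{B^{N/\ell+i}_\ell}\le C_1\|f\|_{B^{N/\ell+i}_\ell}\quad(i=-1,0,1)\qquad\text{if }\|\bk(t)\|_{B^{N/q}_q}\le\delta_0.
\end{equation}
For $i=0$ this follows by interpolation between $L_\ell$ and $H^1_\ell$, and needs only that $X_t$ be bi-Lipschitz. For $i=1$ use the chain rule and \eqref{prod}. For $i=-1$, the map $f\mapsto J\,f\circ X_t$ and its inverse are the transposes of composition with $X_t^{-1}$ and with $X_t$. They are therefore bounded on $L_\ell$ and $H^{-1}_\ell$, hence on $B^{N/\ell-1}_\ell$. The factor $J$ is removed by \eqref{prod}.

Decrease $\epsilon_0$ so that \eqref{comp} applies and $|\eta|\le1/2$. Then $U=W\circ X_t^{-1}$ is continuous in $\X_q$, by \eqref{comp} and the density of smooth functions. Testing \eqref{lag0} with functions $\varphi\circ X_t$ gives \eqref{ns}. Estimate \eqref{step1} follows from \eqref{Wl}, \eqref{comp} and interpolation.

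For uniqueness, consider any solution with the same data. Its velocity is integrable in time with values in Lipschitz fields vanishing on $\Gamma$, so it has a bi-Lipschitz flow $X_t$. The equation $\pd_t\bk=(\nabla v\circ X_t)(I+\bk)$ is a linear ordinary differential equation in the algebra $B^{N/q}_q$ with an integrable coefficient. Hence \eqref{comp} applies on some interval $[0,\tau]$. Testing \eqref{ns} with functions $\varphi\circ X_t^{-1}$ gives \eqref{lag0}. By \eqref{prod} and \eqref{comp}, the transformed solution belongs to $\E_q(\tau)$, and its norm tends to $\|U_0\|_{\X_q}$ as $\tau\to0$. By \eqref{lin1} and \eqref{non} it equals $W$ for small $\tau$. Our solution remains small, so the argument can be repeated at the last time of agreement. This proves (1).

For (2), choose $T\ge1$ with $C_1C_0e^{-T/\alpha_2}\le1/8$ for both values of $\ell$. By \eqref{lin2} and \eqref{non}--\eqref{comp},
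\[\|U(T)\|_{\X_\ell}\le(\tfrac18+C_T\epsilon_0)\|U_0\|_{\X_\ell}+C_T\|U\|_{L_1(L_\ell)}.\]
Decreasing $\epsilon_0$ once more proves \eqref{step2}.\qed

\section{Decay estimates for solutions of linearized equations}

The problem
\begin{equation}\label{free}
\pd_t\zeta+\dv z=0,\qquad\pd_tz-Lz+\nabla\zeta=0,\qquad z|_\Gamma=0
\end{equation}
generates consistent analytic semigroups $\CT(t)$ on the spaces $H^1_m\times L_m$, $1<m<\infty$. The domain of the generator is $H^1_m\times D_m$ \cite{ES1}. For $\Phi\in C_0^\infty(\Omega)^{1+N}$, the solution $\Psi=(\zeta,z)=\CT(t)\Phi$ is therefore in $C^\infty([0,\infty),H^1_m\times D_m)$.

In this section the exponents are those of Theorem \ref{thm:main}, $\ell\in\{q,p\}$, and
\[\sigma_\ell=\frac N2\Big(\frac12-\frac1\ell\Big),\qquad\gamma_\ell=1-2\beta_p+\beta_\ell.\]
One checks that $0<\beta_\ell\le\sigma_\ell<1/2$ and $0<\gamma_\ell<1$. If $p=4$, then $\gamma_\ell=\frac12+\sigma_\ell$. We shall use
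\begin{equation}\label{conv}
\int_0^t\la t-\tau\ra^{-a}\la\tau\ra^{-b}\,d\tau\le C\la t\ra^{1-a-b}\qquad(0\le a,b<1).
\end{equation}

\begin{thm}\label{thm:dec}
Let $\Phi\in C_0^\infty(\Omega)^{1+N}$ with $\|\Phi\|_{H^6_{\ell'}}\le1$, and let $(\zeta,z)=\CT(t)\Phi$. Then for $t\ge0$
\begin{align}
\|\nabla z(t)\|_{H^1_{r'}}&\le C\la t\ra^{-\gamma_\ell},\label{dec1}\\
|\la f,\zeta(t)\ra-\la g,z(t)\ra|&\le C\la t\ra^{-\beta_\ell}\big(\|(f,g)\|_{\X_q}+\|\chi(f,g)\|_{\rm low}\big).\label{dec2}
\end{align}
\end{thm}

Related $L_p$-$L_q$ estimates were derived from resolvent expansions in \cite{KoS,ES2,ES3}. We give a direct proof, starting from $L_2$ estimates.

\begin{lem}\label{lem:B}
Fix $t\ge4$ and put $|z|_t=\|\dv z\|_2+t^{-1}\|z\|_2$. There is a linear map $\CB$ of $(\Ho^1_2)^N$ into itself such that $\dv\CB z=\dv z$ and
\[\|\nabla\CB z\|_2\le C|z|_t,\qquad\|\CB z\|_2\le\|z\|_2+Ct^{1/2}|z|_t,\qquad|\la\CB z,\varphi\ra|\le Ct^{1/2}|z|_t\|\nabla\varphi\|_2\]
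for all solenoidal $\varphi\in(\Ho^1_2)^N$. The constant $C$ is independent of $t$.
\end{lem}

\begin{proof}
Extend $z$ by zero and put $y=\mathbb Qz$. Then $\|y\|_2\le\|z\|_2$ and $\|\nabla y\|_2=\|\dv z\|_2$. Let $c=0$ if $N=3$, and let $c$ be the mean of $y$ over $B_{2R}$ if $N=2$. In both cases $\|y-c\|_{H^1_2(B_{2R})}\le C|z|_t$.

The function $\dv((1-\chi)(y-c))$ vanishes on $\Omega^c$, and so has mean zero on $\Omega_{2R}$. Subtract its Bogovski\u\i\ solution in $\Omega_{2R}$ \cite[Ch.~III]{G} from $(1-\chi)(y-c)$. The result is a solenoidal field $y_1$, supported in $\overline{B_{2R}}$ and equal to $y-c$ on $\Omega^c$, with $\|y_1\|_{H^1_2}\le C|z|_t$.

If $N=3$, put $y_2=0$. If $N=2$, splitting the following integral at $|\xi|=1/t$ gives
\[|c|\le C\int(1+|\xi|)^{-1}|\hat y|\,d\xi\le C(\log t)^{1/2}|z|_t.\]
Let $l$ be the linear function with $\nabla^\perp l=c$. Let $\psi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
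\[y_2=\nabla^\perp\big\{l(x)\,\psi\big(8\log(|x|/R)/\log t\big)\big\}.\]
This field is solenoidal, equals $c$ on $B_R$, and vanishes for $|x|\geq Rt^{1/8}$. It satisfies $|y_2|\le C|c|$ and $|\nabla y_2|\le C|c|/(|x|\log t)$. Hence $\|\nabla y_2\|_2\le C|z|_t$ and $\|y_2\|_2\le Ct^{1/4}|z|_t$. Poincar\'e's inequality on $\Omega_{2R}$ and integration along rays give $\|\varphi\|_{L_2(B_a)}\le Ca^2\|\nabla\varphi\|_2$ for $a\ge R$. Thus $|\la y_2,\varphi\ra|\le Ct^{1/2}|z|_t\|\nabla\varphi\|_2$.

The field $\CB z=y-y_1-y_2$ vanishes on $\Omega^c$. Since $\la y,\varphi\ra=0$, it has all the stated properties.
\end{proof}

\begin{lem}\label{lem:L2}
Let $\Psi=(\zeta,z)\in C^\infty([0,\infty),H^1_2\times D_2)$ solve \eqref{free}. For $t\ge1$ and $0\le j\le3$,
\[\|\pd_t^j\Psi(t)\|_2\le Ct^{-j/2}\|\Psi(0)\|_2,\qquad\|\nabla z(t)\|_2\le Ct^{-1/2}\|\Psi(0)\|_2.\]
\end{lem}

\begin{proof}
Assume $\|\Psi(0)\|_2=1$ and put $\fa(z)=\mu\|\nabla z\|_2^2+(\mu+\nu)\|\dv z\|_2^2$. Then
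\begin{equation}\label{en}
\frac12\frac d{dt}\|\Psi\|_2^2+\fa(z)=0,\qquad\|\pd_tz\|_2^2+\frac d{dt}\Big(\frac12\fa(z)-\la\zeta,\dv z\ra\Big)=\|\dv z\|_2^2.
\end{equation}
The first identity also holds for the time derivatives, so each $\|\pd_t^j\Psi\|_2$ is nonincreasing. Choose $t_0\le t/2$ with $\fa(z(t_0))\le1/t$. Integrating the second identity gives $\int_{t_0}^t\|\pd_t\Psi\|_2^2\le C(1+1/t)$. Thus $\|\pd_t\Psi(t)\|_2\le Ct^{-1/2}$ for $t\ge1/3$. Iteration proves the first estimate.

For $1\le t\le4$ the second estimate follows from $\fa(z)=-\la\Psi,\pd_t\Psi\ra$. Fix $t\ge4$ and let $\tau\in[t/2,t]$. Since $\dv z=-\pd_t\zeta$, the first estimate gives
\begin{equation}\label{zt}
|\pd_\tau^jz(\tau)|_t\le Ct^{-(j+1)/2}\quad(j=0,1,2),\qquad\Big|\int_\tau^tz\Big|_t\le C.
\end{equation}
Let $\Lambda$ be the Stokes operator, defined by the form $\la\nabla\cdot,\nabla\cdot\ra$ on the solenoidal fields of $(\Ho^1_2)^N$. It is self-adjoint, nonnegative and injective. For $\varphi$ in this form domain, the solenoidal field $w=z-\CB z$ satisfies
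\[\la\pd_\tau w,\varphi\ra+\mu\la\nabla w,\nabla\varphi\ra=-\mu\la\nabla\CB z,\nabla\varphi\ra-\la\CB\pd_\tau z,\varphi\ra=\la h,\Lambda^{1/2}\varphi\ra.\]
Here, by Lemma \ref{lem:B} and the Riesz theorem, $h=h_0z+h_1\pd_\tau z$ with linear maps satisfying $\|h_0z\|_2\le C|z|_t$ and $\|h_1z\|_2\le Ct^{1/2}|z|_t$. By \eqref{zt},
\[\|w(\tau)\|_2+\Big\|\int_\tau^th\Big\|_2\le C,\qquad\|h(\tau)\|_2\le Ct^{-1/2},\qquad\|\pd_\tau h(\tau)\|_2\le Ct^{-1}.\]
Duhamel's formula reads
\[\Lambda^{1/2}w(t)=\Lambda^{1/2}e^{-\mu t\Lambda/2}w(t/2)+\int_{t/2}^t\Lambda e^{-\mu(t-\tau)\Lambda}h(\tau)\,d\tau.\]
We use $\|\Lambda^ae^{-\mu\tau\Lambda}\|\le C\tau^{-a}$. The first term is $O(t^{-1/2})$. On the range $t-\tau<\sqrt t$, write $h(\tau)=h(t)+(h(\tau)-h(t))$. The constant part contributes $\mu^{-1}(1-e^{-\mu\sqrt t\Lambda})h(t)=O(t^{-1/2})$, and the remainder contributes $O(\sqrt t\cdot t^{-1})$. On the range $t-\tau>\sqrt t$, integrate by parts using the bounded primitive of $h$. This gives $O(t^{-1/2}+\int_{\sqrt t}^\infty\tau^{-2}d\tau)$. Hence $\|\nabla w(t)\|_2\le Ct^{-1/2}$, and the same bound holds for $\nabla\CB z(t)$.
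\end{proof}

For a function $\zeta$ on $\Omega$, let $\zeta_*$ be its mean over $\Omega_{2R}$, and define $\tilde\zeta=\chi\zeta+(1-\chi)\zeta_*$ on $\R^N$. Then $\nabla\tilde\zeta=\chi\nabla\zeta+(\zeta-\zeta_*)\nabla\chi$. The Ne\v cas inequality on $\Omega_{2R}$ gives
\begin{equation}\label{nec}
\|\zeta-\zeta_*\|_{L_2(\Omega_{2R})}+\|\zeta-\tilde\zeta\|_{L_2(\Omega)}+\|\nabla\tilde\zeta\|_{H^{-1}_2(\R^N)}\le C\|\nabla\zeta\|_{H^{-1}_2(\Omega)}.
\end{equation}
We also need the Stokes estimate, for $z\in D_2$ and $\varpi\in H^1_2$:
\begin{equation}\label{sto}
\|\nabla^2z\|_2+\|\nabla\varpi\|_2\le C\big(\|\mu\Delta z-\nabla\varpi\|_2+\|\nabla\dv z\|_2+\|\nabla z\|_2\big).
\end{equation}
To obtain it, apply Cattabriga's estimate in $\Omega_{2R}$ \cite[Ch.~IV]{G} to $(1-\chi)(z,\varpi-\varpi_*)$ and the Fourier transform to $(\chi z,\tilde\varpi)$. The commutator terms are bounded by \eqref{nec} and Poincar\'e's inequality.

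\begin{lem}\label{lem:loc}
Under the assumptions of Theorem \ref{thm:dec},
\[\|\Psi(t)\|_2\le C\la t\ra^{-\sigma_\ell},\qquad\|\nabla\zeta(t)\|_2+\|\nabla z(t)\|_{H^1_2}\le C\la t\ra^{-\frac12-\sigma_\ell}.\]
\end{lem}

\begin{proof}
Note that $\|\Phi\|_{H^4_2}\le C$. Let $(\zeta',z')$ solve \eqref{free} with data in $C_0^\infty(\Omega)^{1+N}$ of $L_2$ norm $1$. The quantity $\la\zeta(\tau),\zeta'(t-\tau)\ra-\la z(\tau),z'(t-\tau)\ra$ is independent of $\tau$. So for the first estimate it suffices to bound $\la\zeta(0),\zeta'(t)\ra$ and $\la z(0),z'(t)\ra$ for $t\ge1$.

By Lemma \ref{lem:L2} and the equation, $\|\nabla z'(t)\|_2+\|\nabla\zeta'(t)\|_{H^{-1}_2}\le Ct^{-1/2}$. By \eqref{nec},
\[\|\zeta'-S\tilde\zeta'\|_{L_2(\Omega)}+\|\nabla S\tilde\zeta'\|_2\le Ct^{-1/2}.\]
The Gagliardo--Nirenberg inequality then gives $\|(S\tilde\zeta',z')\|_\ell\le Ct^{-\sigma_\ell}$. As $\Phi$ is bounded in $L_{\ell'}\cap L_2$, the first estimate follows.

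Now apply Lemma \ref{lem:L2} from time $t/2$ when $t\ge2$, and \eqref{en} when $t\le2$. We get
\[\|(\pd_t\Psi,\pd_t^2\Psi,\nabla z)(t)\|_2\le C\la t\ra^{-\frac12-\sigma_\ell}.\]
By \eqref{eff}, the function $a=\pd_t\zeta=-\dv z$ satisfies $\pd_ta+Ka=-\dv A^{-1}(\kappa\pd_tz-\pd_t^2z)$. Thus $a$ is bounded in $H^1_2$ on bounded time intervals. For a large fixed $T_1$, \eqref{eK} gives
\[\|a(t+T_1)\|_{H^1_2}\le\tfrac12\|a(t)\|_{H^1_2}+C\la t\ra^{-\frac12-\sigma_\ell}.\]
Iterating, $\|\nabla\dv z(t)\|_2\le C\la t\ra^{-\frac12-\sigma_\ell}$. Estimate \eqref{sto} with $\varpi=\zeta-(\mu+\nu)\dv z$ finishes the proof.
\end{proof}

Let $\CT_0(t)$ be the semigroup of \eqref{free} in $\R^N$. The following bounds are essentially known; see \cite{CMZ1} and \cite[Sect.~3]{GSY}.

\begin{lem}\label{lem:R}
If $j\le0$ and $\hat\Phi$ is supported in $\{2^{j-3}\le|\xi|\le2^{j+3}\}$, then
\begin{equation}\label{lo}
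\|\CT_0(t)\Phi\|_{r'}\le C2^{-jd}e^{-c4^jt}\|\Phi\|_{r'}.
\end{equation}
For general $\Phi$ and $1<m<\infty$,
\begin{equation}\label{hi}
\|(1-S)\CT_0(t)\Phi\|_{H^1_m\times H^2_m}\le Ce^{-ct}\min\big\{t^{-1/2}\|\Phi\|_{H^1_m},\|\Phi\|_{H^2_m}\big\}.
\end{equation}
\end{lem}

\begin{proof}
The field $\mathbb Pz$ evolves by $e^{\mu t\Delta}$. The pair $(\hat\zeta,i\xi\cdot\hat z/|\xi|)$ evolves by the matrix
$\left(\begin{smallmatrix}0&-|\xi|\\|\xi|&-\alpha_1|\xi|^2\end{smallmatrix}\right)$.
Its eigenvalues $\lambda_\pm$ have negative real parts. So on any fixed annulus the symbol and its derivatives decay exponentially in $t$.

For large $|\xi|$, $\lambda_+$ is a symbol of order $0$ tending to $-1/\alpha_1$, and $\lambda_-=-\alpha_1|\xi|^2-\lambda_+$. The entries of the two eigenprojections have orders
$\left(\begin{smallmatrix}0&-1\\-1&-2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}-2&-1\\-1&0\end{smallmatrix}\right)$.
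Mikhlin's theorem gives \eqref{hi}.

For small $|\xi|$, $\lambda_\pm=\pm i|\xi|-\frac{\alpha_1}2|\xi|^2+O(|\xi|^3)$, and the eigenvalues and eigenprojections are analytic in $|\xi|$. This gives \eqref{lo} for $r=2$. Let $N=3$. After division by $e^{\pm it|\xi|}$ and rescaling to the unit annulus, each acoustic mode has all derivatives $O(e^{-c4^jt})$. By Kirchhoff's formula, $e^{\pm it|D|}$ has $L_1$ operator norm $O(1+2^jt)$ at frequency $2^j$. So the $L_1$ bound is $C2^{-j}e^{-c4^jt}$, with a smaller $c$. Interpolation with $L_2$ gives \eqref{lo}, since $2/r'-1=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
The pair $\tilde\Psi=(\tilde\zeta,\chi z)$ satisfies
\begin{equation}\label{duh}
\tilde\Psi(t)=\CT_0(t)\tilde\Psi(0)+\int_0^t\CT_0(t-\tau)\Xi(\tau)\,d\tau,
\end{equation}
where
\[\Xi=\big(\nabla\chi\cdot z-(1-\chi)(\dv z)_*,\ \ \chi Lz-L(\chi z)+(\zeta-\zeta_*)\nabla\chi\big).\]
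The datum $\tilde\Psi(0)$ is bounded in $H^2_{\ell'}\cap H^2_{r'}$. The source is supported in $B_{2R}$. By Lemma \ref{lem:loc} and Poincar\'e's inequality, $\|\Xi(\tau)\|_{H^1_m}\le C\la\tau\ra^{-\frac12-\sigma_\ell}$ for $1\le m\le2$. Hence \eqref{hi} gives
\begin{equation}\label{hi2}
\|(1-S)\tilde\Psi(t)\|_{H^1_m\times H^2_m}\le C\la t\ra^{-\frac12-\sigma_\ell}\qquad(m=\ell',r').
\end{equation}

We prove \eqref{dec1}. If $p=4$ it is contained in Lemma \ref{lem:loc}. Otherwise $N=3$, $\ell=p\in(4,6)$, and $\gamma_p=\frac7{2p}<\frac12+\sigma_p$. Lemma \ref{lem:loc} bounds $(1-\chi)z$, and \eqref{hi2} bounds $(1-S)(\chi z)$. For $m\in\{p,\infty\}$ and any $\Theta\in L_{m'}$, \eqref{lo} and Bernstein's inequality give
\[\|\nabla S\CT_0(t)\Theta\|_{H^1_{r'}}\le C\sum_{j\le0}2^{j(1-d+\frac3r-\frac3m)}e^{-c4^jt}\|\Theta\|_{m'}\le C\la t\ra^{-\frac5p+\frac3{2m}}\|\Theta\|_{m'}.\]
Use $m=p$ for the first term of \eqref{duh} and $m=\infty$ for the second. In the latter, apply \eqref{conv} with $a=\frac5p-\frac14$ and $b=\frac12+\sigma_p$. Since $a+b-1=\gamma_p$, we obtain \eqref{dec1}.

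For \eqref{dec2}, normalize the sum of the norms on its right side to $1$, and put $Y=\chi(f,-g)$. Then
\[\la f,\zeta\ra-\la g,z\ra=\la f,\zeta-\chi\tilde\zeta\ra-\la g,(1-\chi^2)z\ra+\la Y,(1-S)\tilde\Psi\ra+\la SY,\tilde\Psi\ra.\]
The first two terms involve only $\Omega_{2R}$ and are $O(\la t\ra^{-\sigma_\ell})$ by Lemma \ref{lem:loc}. So is the third, by \eqref{hi2} and $\|Y\|_{H^{-1}_\ell}\le C$. In the fourth, split $\dot\Delta_jY$ into its acoustic and solenoidal parts. Use \eqref{lo} for the former and the heat semigroup for the latter. For $m\in\{\ell,\infty\}$, Bernstein's inequality gives
\begin{align*}
|\la\dot\Delta_jY,\CT_0(t)\Theta\ra|
&\le C\Big(2^{j(1+2d-\frac Nr)}2^{-jd}2^{j(\frac Nr-\frac Nm)}+2^{j(1+d-\frac Nq)}2^{j(\frac Nq-\frac Nm)}\Big)e^{-c4^jt}\|\Theta\|_{m'}\\
&\le C4^{j\beta_m}e^{-c4^jt}\|\Theta\|_{m'}.
\end{align*}
Summing over $j\le0$, we get $|\la SY,\CT_0(t)\Theta\ra|\le C\la t\ra^{-\beta_m}\|\Theta\|_{m'}$. Insert this into \eqref{duh} and apply \eqref{conv}. Here $\beta_\infty=(1+d)/2<1$, and
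\[\beta_\infty+(\tfrac12+\sigma_\ell)-1=\beta_\ell+\tfrac{N-2}4\ge\beta_\ell.\]
This proves \eqref{dec2}.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}

Fix $T$ and $\epsilon_0$ as in Theorem \ref{thm:step}\,(2). Put $I_n=[nT,(n+1)T]$ and $x_{n,\ell}=\|U(nT)\|_{\X_\ell}$. For a large constant $C_*$, we show by induction on $n$ that the solution exists on $[0,nT]$ and
\begin{equation}\label{ind}
x_{i,\ell}\le C_*\CI(1+i)^{-\beta_\ell}\qquad(0\le i\le n,\ \ell\in\{q,p\}).
\end{equation}
This holds for $n=0$. Assume it for $n$, and let $C_*\epsilon<\epsilon_0$ and $C_*^2\epsilon\le1$. Theorem \ref{thm:step} extends the solution to $I_n$, and \eqref{step1} gives
\begin{equation}\label{sq}
\int_{I_i}\|U\|_p^2\,d\tau\le CC_*^2\CI^2(1+i)^{-2\beta_p}\le C\CI(1+i)^{-2\beta_p}\qquad(i\le n).
\end{equation}

As in \cite{HZ,GSY}, we pass to the momentum $\rho v$. Let $(\zeta,z)$ be as in Theorem \ref{thm:dec}, let $t\in I_n$, and put $\pi=\fp(\rho)-\fp(1)-\theta$. Since $v|_\Gamma=0$, the weak form of \eqref{ns} admits test functions with values in $H^1_{q'}\times\Ho^1_{q'}$. Testing with $(\zeta,-z)(t-\tau)$ gives
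\begin{align*}
\la\theta(t),\zeta(0)\ra-\la(\rho v)(t),z(0)\ra={}&\la\theta_0,\zeta(t)\ra-\la\rho_0v_0,z(t)\ra\\
&+\int_0^t\Big\{\la\theta v,Lz(t-\tau)\ra-\la\rho v\otimes v+\pi I,\nabla z(t-\tau)\ra\Big\}\,d\tau.
\end{align*}
The functions $\theta v$, $\rho v\otimes v$ and $\pi$ are bounded pointwise by $C|U|^2$. Their $L_r$ norms are thus at most $C\|U\|_p^2$. By Theorem \ref{thm:dec}, \eqref{prod}, \eqref{sq} and \eqref{conv},
\begin{equation}\label{weak}
\|(\theta,\rho v)(t)\|_{H^{-6}_\ell}\le C\CI\la t\ra^{-\beta_\ell}+C\int_0^t\la t-\tau\ra^{-\gamma_\ell}\|U\|_p^2\,d\tau\le C\CI\la t\ra^{-\beta_\ell},
\end{equation}
with $C$ independent of $C_*$ and $n$.

By interpolation and \eqref{prod}, for every $\delta>0$,
\[\|U\|_\ell\le2\|(\theta,\rho v)\|_\ell\le\delta\|U\|_{B^{N/\ell}_\ell}+C_\delta\|(\theta,\rho v)\|_{H^{-6}_\ell}.\]
Insert this into \eqref{step2} on $I_n$, and use \eqref{step1} and \eqref{weak}. For small $\delta$ we obtain
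\[x_{n+1,\ell}\le\tfrac12x_{n,\ell}+C_2\CI(1+n)^{-\beta_\ell}\le\sqrt2\,(\tfrac12C_*+C_2)\,\CI\,(2+n)^{-\beta_\ell},\]
where we used $\beta_\ell<1/2$, and $C_2$ is independent of $C_*$ and $n$. Taking $C_*\ge5C_2$ closes the induction.

Estimate \eqref{main} follows from \eqref{ind} and \eqref{step1}. Uniqueness follows from Theorem \ref{thm:step} on each $I_n$.\qed

\section{The $N$ dimensional case and a comment on the $L_1$ estimate}

\begin{proof}[Proof of Theorem \ref{thm:N}]
We replace \eqref{weak} by a comparison with a whole space solution, using the relative energy of \cite{FJN}. We may assume $0<\CJ\le1$.

\emph{Step 1: a smooth approximate solution in $\R^N$.}
Let $H''(\rho)=\fp'(\rho)/\rho$. For $V=(\varrho-1,w)$ define the residual
\[\CR(V)=\big(\pd_t\varrho+\dv(\varrho w),\ \ \pd_tw+w\cdot\nabla w+\nabla H'(\varrho)-\varrho^{-1}Lw\big).\]
With $\vartheta=\varrho-1$, its nonlinear part is
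\[\CN(V)=\big(\dv(\vartheta w),\ \ w\cdot\nabla w+\nabla(H'(\varrho)-\vartheta)+(\vartheta/\varrho)Lw\big).\]
Let $\bar U=(\bar\theta,\bar v)$ be the solution of Theorem \ref{thm:D} with data $\bar U_0$. Put
\[\omega(t)=\|\bar U(t)\|_{\dot B^{N/2}},\qquad g(t)=\omega(t)^2+\|\bar v(t)\|_{\dot B^{N/2+1}}.\]
Then $\|\omega\|_{L_2(\R_+)}+\|g\|_{L_1(\R_+)}\le C\CJ$.

The space $\dot B^{N/2}$ is an algebra, is stable under composition, and acts on $\dot B^{N/2-1}$ by multiplication \cite{BCD}. So $\CN(\bar U)$ and $\CN(S\bar U)$ are $O(g)$ in $\dot B^{N/2-1}$. We also have
\[\|(1-S)\bar U\|_{H^1_2}+\|\bar U\|_\infty\le C\omega,\qquad\|(1-S)\bar v\|_{H^2_2}\le Cg,\qquad\|S\bar U\|_{H^2_\infty}\le C\min(\omega,\CJ).\]
Together with $\|\bar\theta\|_\infty\le C\CJ$, these bounds give $\|\CN(S\bar U)-\CN(\bar U)\|_{H^{-1}_2}\le Cg$. Since $\CR(\bar U)=0$,
\[\CR(S\bar U)=(1-S)\CN(S\bar U)+S\big(\CN(S\bar U)-\CN(\bar U)\big).\]
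Therefore $\|\CR(S\bar U)\|_2\le Cg$. The equation also gives $\|\pd_tS\bar v\|_\infty\le C(\omega+g)$.

\emph{Step 2: correction near the obstacle.}
Put $c(t)=S\bar v(0,t)$ and
\begin{gather*}
\varrho=1+S\bar\theta,\qquad w=w_1-w_2,\\
w_1=S\bar v-(1-\chi)(S\bar v-c),\qquad w_2=\frac{\DV\{(1-\chi)(c\otimes x-x\otimes c)\}}{N-1}.
\end{gather*}
Then $w=0$ on $B_R$. The field $w_2$ is solenoidal and supported in $B_{2R}$, and
\begin{equation}\label{w12}
\|\nabla w_1\|_{H^1_\infty}\le Cg,\qquad\|w_2\|_{H^2_\infty}\le C\min(\omega,\CJ).
\end{equation}
Let $V=(\varrho-1,w)$ and $(e_1,e_2)=\CR(V)$. The difference $\CR(V)-\CR(S\bar U)$ is supported in $B_{2R}$. Its first component is $O(g)$, because $\dv w_2=0$ and $|\nabla\varrho|\le C\omega$. Its second component is $O(\omega+g)$. Hence, for $y\in(\Ho^1_2)^N$ and $|\rho|\le2$,
\begin{equation}\label{res}
\|e_1\|_2\le Cg,\qquad|\la\rho e_2,y\ra|\le Cg\|y\|_2+C\omega\|\nabla y\|_{L_2(\Omega_{2R})}.
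\end{equation}
Moreover $\|V(t)\|_{H^2_q}+\|U_0-V(0)\|_2\le C\CJ$.

\emph{Step 3: the relative energy.}
Take $T$ and $\epsilon_0$ from Theorem \ref{thm:step}\,(2) with $p=q$. Suppose that $x_i=\|U(iT)\|_{\X_q}<\epsilon_0$ for $i\le n$, so that $U$ exists on $[0,(n+1)T]$. Put $y=v-w$ and
\[\mathsf e=\tfrac12\rho|y|^2+H(\rho)-H(\varrho)-H'(\varrho)(\rho-\varrho),\qquad\CE=\int_\Omega\mathsf e\,dx.\]
Then $\mathsf e$ is comparable to $|U-V|^2$. A direct computation, justified below, gives
\begin{equation}\label{rel}\begin{aligned}
&\pd_t\mathsf e+\dv\big(\mathsf ev+(\fp(\rho)-\fp(\varrho))y\big)-y\cdot Ly\\
&\quad=-\rho(y\cdot\nabla w)\cdot y-\big(\fp(\rho)-\fp(\varrho)-\fp'(\varrho)(\rho-\varrho)\big)\dv w\\
&\qquad-\varrho^{-1}(\rho-\varrho)Lw\cdot y-\rho e_2\cdot y-H''(\varrho)(\rho-\varrho)e_1.
\end{aligned}\end{equation}
Integrate over $\Omega$. By \eqref{w12}, the terms with $w_1$ are $O(g\CE)$. By Poincar\'e's inequality on $\Omega_{2R}$, those with $w_2$ are $O(\CJ\|\nabla y\|_2^2+\omega\CE^{1/2}\|\nabla y\|_2)$. Using \eqref{res} and absorbing $\|\nabla y\|_2^2$, we find
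\[\CE'\le C(g\CE+g\CE^{1/2}+\omega^2)\le C\CJ^{-1}g\,\CE+C(\CJ g+\omega^2).\]
Thus, for $iT\le t\le(i+1)T$ and $i\le n$,
\begin{equation}\label{gron}
\CE(t)\le\exp\Big(\frac C\CJ\int_{iT}^tg\Big)\Big\{\CE(iT)+C\int_{iT}^t(\CJ g+\omega^2)\Big\}.
\end{equation}
Combining these inequalities gives $\|U-V\|_2\le C\CJ$ on $[0,(n+1)T]$, with $C$ independent of $n$.

We now justify \eqref{gron}, say for $i=0$. Let $s=N/q$, and suppose first that $v_0\in B^{s+1}_q\cap\Ho^1_q$. Maximal $L_1$ regularity implies maximal $L_2$ regularity in the same space \cite{Do}. By \eqref{prod},
\[\|G\|_{L_2(B^{s-1}_q)}\le C\|W\|_{\E_q}\big(\|\pd_tu\|_{L_2(B^{s-1}_q)}+\|(\eta,\nabla u)\|_{L_2(B^s_q)}\big).\]
So, after decreasing $\epsilon_0$, the velocities of the iterates in Section 4 are bounded in $L_2(B^{s+1}_q)$, and their time derivatives in $L_2(B^{s-1}_q)$. The same then holds for $u$.

With $\phi=e^{-\delta|x|}$ we may therefore test the second equation of \eqref{lag0} with $(\phi y)\circ X_t$, while the first equation holds pointwise. This proves \eqref{rel} integrated against $\phi$. The terms containing $\nabla\phi$ are at most
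\[C\delta\int_\Omega\phi\big((1+\|v\|_\infty)\mathsf e+|\nabla y|^2\big)\,dx.\]
Applying Gronwall's lemma and letting $\delta\to0$ gives \eqref{gron}.

A general $v_0$ is approximated by $v_0^k=w(0)+k(k+A)^{-1}(v_0-w(0))$. These fields lie in $B^{s+1}_q\cap\Ho^1_q$, and $v_0^k-v_0\to0$ in $B^{s-1}_q\cap L_2$. By the continuous dependence of Section 4, at each time the densities converge uniformly and the velocities converge as distributions. Inequality \eqref{gron} passes to the limit by weak lower semicontinuity.

\emph{Step 4: conclusion.}
Interpolating $U-V$ between $L_2$ and $L_\infty$, we get $\|U\|_q\le\delta\|U\|_{B^{N/q}_q}+C_\delta\CJ$ for every $\delta>0$. By \eqref{step1} and \eqref{step2}, $x_{n+1}\le\frac12x_n+C\CJ$. By induction, $x_n\le C'\CJ<\epsilon_0$ for all $n$ if $\epsilon$ is small. Theorem \ref{thm:step} gives the estimate and uniqueness.
\end{proof}

The last proof uses the fact that a flow on a very large scale does not feel the obstacle in the energy norm, although it must vanish on it.

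\begin{proof}[Proof of Proposition \ref{prop:no}]
Suppose the estimate holds. Fix $c\in\R^N\setminus\{0\}$ and $0\le\psi\in C_0^\infty(\R^N\setminus\{0\})$ with $\psi\not\equiv0$. The field $\varphi=\DV\{\psi(c\otimes x-x\otimes c)\}$ is solenoidal. If $G_t$ is the kernel of $e^{\mu t\Delta}$, integration by parts gives
\begin{equation}\label{pos}
c\cdot(e^{\mu t\Delta}\varphi)(0)=\frac1{2\mu t}\int G_t\,\psi\,\big(|c|^2|x|^2-(c\cdot x)^2\big)\,dx>0.
\end{equation}
For small $\lambda>0$, the pair $\Phi=(0,\varphi(\lambda\,\cdot))$ is supported in $\Omega$, and $\|\Phi\|_\CD\le C/\lambda$. Let $(\zeta,z)=\CT(t)\Phi$. Apply the assumed estimate to $U_0=\delta\Phi$ and let $\delta\to0$. By \eqref{lin1} and \eqref{non}, $\delta^{-1}W\to(\zeta,z)$ in $\E_q(T)$ for every $T$. Since $\|\nabla u\|_\infty\le2\|\nabla v\|_\infty$, we obtain $\int_0^\infty\|\nabla z\|_\infty\,dt\le C/\lambda$.

Put $(\zeta^\lambda,z^\lambda)(x,t)=(\zeta,z)(x/\lambda,t/\lambda^2)$, extended by zero. Then $\int_0^\infty\|\nabla z^\lambda\|_\infty\,dt\le C$, and $z^\lambda$ vanishes at a point of $B_{\lambda R}$. Hence
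\begin{equation}\label{avg}
\frac1{|B_a|}\int_0^\infty\!\!\int_{B_a}|z^\lambda|\,dx\,dt\le C(a+\lambda R)\qquad(a>0).
\end{equation}
The first identity in \eqref{en} holds in every dimension. It bounds $(\zeta^\lambda,z^\lambda)$ in $L_\infty(\R_+,L_2)$ and $\nabla z^\lambda$ in $L_2(\R_+,L_2)$. Let $z^0$ be a weak limit of $z^\lambda$ along a sequence $\lambda\to0$. Since $\dv z^\lambda=-\lambda\pd_t\zeta^\lambda$, the limit is solenoidal. It satisfies $\pd_tz^0=\mu\Delta z^0$ and $z^0(0)=\varphi$ against solenoidal test fields that vanish near $0$.

Such fields are dense among the solenoidal fields of $H^1_2(\R^N)^N$. Indeed, the fields $\DV\Theta$ with antisymmetric $\Theta\in C_0^\infty$ are dense. The matrix $\Theta-(1-\chi(x/a))(\Theta-\Theta(0))$ is constant near $0$, and converges weakly to $\Theta$ in $H^2_2$ as $a\to0$.

Therefore $z^0=e^{\mu t\Delta}\varphi$. Letting $\lambda\to0$ and then $a\to0$ in \eqref{avg} gives $z^0(0,t)=0$ for all $t>0$. This contradicts \eqref{pos}.
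\end{proof}

\end{document}
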